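\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sfV}{\mathsf V}
\newcommand{\vc}{\mathbf c}
\newcommand{\eep}{\mathbf e_p}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[The vertical Sarnak theorem for Kloosterman sums]
{A Short Proof of the Vertical Sarnak Theorem for Kloosterman Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


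\begin{abstract}
El Abdalaoui, Shparlinski and Steiner have shown that Kloosterman sums modulo a prime $p$ are orthogonal to deterministic sequences on $[1,N]$ as soon as $N/\sqrt p\to\infty$. We give a short proof, with explicit constants, by applying the inequality of arithmetic and geometric means to one positive product. It needs no computation of monodromy groups, no bounds on incomplete correlations and no high moments.
\end{abstract}

\keywords{Sarnak conjecture, Kloosterman sum, Riesz product}
\subjclass[2020]{11L05, 11T23, 37B40}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The Sarnak conjecture~\cite{Sarnak} predicts that the M\"obius function is orthogonal to every sequence produced by a dynamical system of zero entropy. El Abdalaoui, Shparlinski and Steiner~\cite{ESS} have raised the same question for Kloosterman sums, both in the {\it horizontal aspect\/}, where one sums over the modulus, and in the {\it vertical aspect\/}, where one sums over the argument. For prime moduli they have answered the vertical question unconditionally, see~\cite[Theorem~2.8]{ESS}.

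Here we give a simpler proof of that theorem, in its full range. The gain comes from {\it positivity\/}. We reduce the theorem to an upper bound on the mean value of a positive function, and in this bound we can afford to lose a constant factor. Moreover, the function is a product in which each shifted Kloosterman sum occurs only once, and this makes the algebraic geometry much easier.

\subsection{Set-up}

For integers $n$ and $m\ge1$, let
$$
\cK_m(n)=\frac1{\sqrt m}\sum_{\substack{x,y \bmod m\\ xy\equiv1 \bmod m}}\mathbf e_m(nx+y),
\qquad \mathbf e_m(z)=\exp(2\pi iz/m).
$$
These sums are real, and for a prime $p$ the bound of Weil~\cite{Weil} reads
\begin{equation}\label{eq:Weil}
|\cK_p(n)|\le2.
\end{equation}
Given $\xi:\NN\to\CC$, we wish to estimate
$$
\sfV_\xi(p;N)=\sum_{n=1}^N\xi(n)\cK_p(n).
$$

A {\it dynamical system\/} $(\cX,T)$ is a compact metric space $(\cX,d)$ with a continuous map $T:\cX\to\cX$. Let $r(H,\delta)$ be the least size of a set $\cY\subseteq\cX$ such that for each $x\in\cX$ some $y\in\cY$ satisfies $d(T^hx,T^hy)\le\delta$ for all $0\le h<H$. In Bowen's definition~\cite{Bowen}, {\it zero topological entropy\/} means that for every fixed $\delta>0$
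\begin{equation}\label{eq:entropy}
\log r(H,\delta)=o(H),\qquad H\to\infty.
\end{equation}
In this case the sequences $\xi(n)=f(T^nx)$, with $x\in\cX$ and a continuous $f:\cX\to\CC$, are called {\it deterministic\/}.

For any $\xi$ with $|\xi|\le1$, let $t_\xi(H,\eps)$ be the least size of a set $\cC$ of {\it words\/} $\vc=(c_1,\ldots,c_H)\in\CC^H$, $|c_h|\le1$, such that for each $n\ge0$ some $\vc\in\cC$ satisfies
$$
|\xi(n+h)-c_h|\le\eps,\qquad h=1,\ldots,H.
$$
Suppose that $\xi(n)=f(T^nx)$ with $|f|\le1$. By uniform continuity there is $\delta=\delta(f,\eps)>0$ such that $|f(u)-f(v)|\le\eps$ whenever $d(u,v)\le\delta$. The words $(f(y),\ldots,f(T^{H-1}y))$, $y\in\cY$, then show that
\begin{equation}\label{eq:words}
t_\xi(H,\eps)\le r(H,\delta).
\end{equation}

\subsection{Notation}

The letter $p$ is reserved for primes, and $H$, $J$, $M$, $N$ for positive integers. We write $U\ll V$ or $U=O(V)$ if $|U|$ is at most a constant multiple of $V$. Logarithms are natural.

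\section{Main results}

\subsection{Previous results}

Theorem~\ref{thm:main} below is~\cite[Theorem~2.8]{ESS}. For sums over a full period it has been obtained independently by Kowalski~\cite[Theorem~1.3]{Kow}, who also treats other trace functions. The proof in~\cite{ESS} has three stages.

\begin{itemize}
\item {\it Complete correlations.} Sums of products of shifted Kloosterman sums, with repeated shifts allowed, are bounded by a result of Fouvry, Kowalski and Michel~\cite[Corollary~1.6]{FKM}; see also~\cite[Lemma~2.1]{FMRS}. That result rests on Katz's determination of the monodromy group of the Kloosterman sheaf~\cite{Katz} and on the Goursat--Kolchin--Ribet criterion.

\item {\it Incomplete correlations.} Completion loses a factor $\log p$, which is too much near $N=\sqrt p$. So a separate argument, based on sliding the interval and on the Cauchy inequality, is given in~\cite[Corollary~3.4]{ESS}.

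\item {\it High moments.} Following Sarnak~\cite{Sarnak} and Tao~\cite{Tao}, the sum is averaged over $H$ shifts and raised to a power proportional to $H$, and the tuples of shifts which split into pairs are counted.
\end{itemize}

In the horizontal aspect, \cite[Theorem~2.4]{ESS} derives a Sarnak-type statement from a Chowla-type conjecture~\cite[Conjecture~2.2]{ESS}. Jiang and Lau~\cite[Section~4.5]{JL} have recently disproved that conjecture, so we concentrate on the vertical aspect.

\subsection{Results in the vertical aspect}

Our goal is the following statement.

\begin{theorem}\label{thm:main}
Let $\psi(z)\to\infty$ as $z\to\infty$, let $(\cX,T)$ have zero topological entropy, and let $f:\cX\to\CC$ be continuous. Then
$$
\sum_{n=1}^N\cK_p(n)f(T^nx)=o(N),\qquad p\to\infty,
$$
uniformly over $x\in\cX$ and $p>N\ge\sqrt p\,\psi(p)$.
\end{theorem}

The argument gives it in an explicit form, which applies to any bounded sequence.

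\begin{theorem}\label{thm:explicit}
Let $|\xi|\le1$, $0<\eps\le1/4$ and $H\ge2$. If $p>N\ge2^{H+2}H\sqrt p$, then
$$
|\sfV_\xi(p;N)|\le\left(6\eps+\frac{\log\left(5t_\xi(H,\eps)\right)}{\eps H}\right)N+2H.
$$
\end{theorem}

For example, let $\xi$ be a fixed sequence with $H^{O(1)}$ distinct blocks of length $H$, such as an automatic or a Sturmian sequence, and let $L=\log(N/\sqrt p)$ be large. The choice $H=\lfloor L\rfloor$ and $\eps=\sqrt{(\log L)/L}$ yields $\sfV_\xi(p;N)\ll N\sqrt{(\log L)/L}$.

We prove Theorem~\ref{thm:explicit} by means of the {\it Riesz products\/}
\begin{equation}\label{eq:R}
R_\vc(n)=\prod_{h=1}^H\left(1+\eps c_h\cK_p(n+h)\right),\qquad \vc\in[-1,1]^H,
\end{equation}
which by~\eqref{eq:Weil} are positive for $0<\eps\le1/4$. This affects each of the three stages above.
\begin{itemize}
\item Only distinct shifts occur when~\eqref{eq:R} is expanded. For these, the ramification of one factor at one point forces cancellation, so neither the monodromy group nor the Goursat--Kolchin--Ribet criterion is needed.
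\item As $R_\vc>0$, an interval can be replaced by a triangular majorant, and no incomplete correlation has to be estimated.
\item One application of the inequality of arithmetic and geometric means replaces the averaging over shifts and the moments.
\end{itemize}

The proof is not elementary. Like the earlier one, it uses Deligne's Riemann Hypothesis and his construction of the Kloosterman sheaf. We state them as Lemmas~\ref{lem:RH} and~\ref{lem:sheaf} and prove everything else.

The individual devices are not new. Playing a small set of words against exponential concentration is the plan of~\cite{Sarnak,Tao}. Products such as~\eqref{eq:R} are the standard route to concentration for multiplicative systems, see Azuma~\cite{Azuma}. For the M\"obius function, a net of orbit segments is combined with an expansion whose non-constant terms average out by Zhang, Zeng and Wang~\cite[Corollary~13.3]{ZZW}. Removing the logarithm from completion with a Fej\'er weight is classical, and so is telling sheaves apart by their singularities. Our contribution is to combine these devices so that most of the earlier machinery becomes unnecessary.

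\subsection{Results in the horizontal aspect}

For completeness, we show that the same argument gives the implication behind~\cite[Theorem~2.4]{ESS}. In view of~\cite{JL} we state it for a general sequence. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hor}
Let $z_1,z_2,\ldots$ be real numbers, not all zero, let $A\ge1$, and put $\rho(M)=M^{-1}\sum_{m\le M}|z_m|$. Suppose that for all fixed integers $0\le h_1<\ldots<h_s$ and $\nu_1,\ldots,\nu_s\in\{1,2\}$ the average
$$
\frac1M\sum_{m=1}^M\prod_{i=1}^s\left(\frac{z_{m+h_i}}{\rho(M)}\right)^{\nu_i}
$$
tends to zero as $M\to\infty$ if some $\nu_i=1$, and is at most $A^{2s}$ for large $M$ otherwise. Then for every deterministic $\xi$ we have
$$
\sum_{m=1}^M\xi(m)z_m=o\left(M\rho(M)\right).
$$
\end{theorem}

Taking for $z_m$ the number $2^{-\omega(m)}\cK_m(a)$ or its absolute value, where $\omega(m)$ counts the prime divisors of $m$, we recover~\cite[Theorem~2.4]{ESS}. Taking the M\"obius function, we recover the fact that the Chowla conjecture implies the Sarnak conjecture.

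\section{Preliminaries}

\subsection{Two results of Deligne}

We fix a prime $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\CC$. A lisse sheaf on an open subset $U$ of the affine line $\mathbb A^1$ over $\FF_p$ is viewed as an $\ell$-adic representation of the fundamental group of $U$. We refer to~\cite[Chapters~1 and~2]{Katz} for the terminology.

The first result is the Riemann Hypothesis, in the following standard form.

\begin{lemma}\label{lem:RH}
Let $U$ be the complement in $\mathbb A^1$ of $s\ge1$ points of $\FF_p$. Let $\sF$ be a lisse sheaf on $U$ of rank $k$, pure of weight $0$, tame at these $s$ points, and with all breaks at $\infty$ at most $1$. If the geometric fundamental group of $U$ fixes no non-zero linear form on $\sF$, then
$$
\left|\sum_{n\in U(\FF_p)}\operatorname{Tr}\left(\operatorname{Frob}_n\mid\sF\right)\right|\le ks\sqrt p.
$$
\end{lemma}

Indeed, $H^0_c=0$ as $U$ is affine, and $H^2_c=0$ by the last assumption. So by the trace formula the sum is minus the trace of Frobenius on $H^1_c$. This space has dimension $k(s-1)+\operatorname{Swan}_\infty(\sF)\le ks$ by the Euler--Poincar\'e formula, see~\cite[Chapter~2]{Katz}, and the eigenvalues have modulus at most $\sqrt p$ by~\cite[Th\'eor\`eme~3.3.1]{WeilII}.

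For the second result see~\cite[Th\'eor\`eme~7.8]{SGA} and~\cite[Theorem~4.1.1]{Katz}. We have normalised the sheaf given there by the constant twist which multiplies Frobenius by $-p^{-1/2}$.

\begin{lemma}\label{lem:sheaf}
There is a lisse sheaf $\sK$ of rank $2$ on $\mathbb A^1\setminus\{0\}$, pure of weight $0$, whose trace at $n\in\FF_p^*$ is $\cK_p(n)$. The inertia group at $0$ acts tamely and non-trivially. At $\infty$ the sheaf is totally wild, with Swan conductor $1$.
\end{lemma}

In particular, the breaks of $\sK$ at $\infty$ are at most $1$. Furthermore, the inertia group at $\infty$ acts irreducibly on $\sK$, because the Swan conductors of the irreducible constituents are positive integers with sum $1$.

\subsection{Complete sums with distinct shifts}

Apart from the value of the constant, the next bound is a special case of~\cite[Corollary~1.6]{FKM}. This case has a direct proof.

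\begin{lemma}\label{lem:complete}
If $s\ge1$ and $h_1,\ldots,h_s$ are distinct modulo $p$, then for every integer $b$
$$
\left|\sum_{n\in\FF_p}\cK_p(n+h_1)\cdots\cK_p(n+h_s)\,\eep(bn)\right|\le s2^{s+1}\sqrt p.
$$
\end{lemma}

\begin{proof}
Let $\sK_i$ be the pull-back of $\sK$ under $n\mapsto n+h_i$. Let $\sL$ be the Artin--Schreier sheaf with trace $\eep(bn)$; it is lisse on $\mathbb A^1$, of rank $1$ and weight $0$, with break at most $1$ at $\infty$. On $U=\mathbb A^1\setminus\{-h_1,\ldots,-h_s\}$ consider
$$
\sF=\sK_1\otimes\sG,\qquad\text{where}\quad\sG=\sK_2\otimes\cdots\otimes\sK_s\otimes\sL.
$$
The sheaf $\sF$ has rank $2^s$. Like each of its factors, it is pure of weight $0$, is tame at the points $-h_i$, and has breaks at most $1$ at $\infty$.

A non-zero linear form on $\sF$ fixed by the geometric fundamental group is the same as a non-zero equivariant map from $\sK_1$ to the dual $\sG^\vee$. Since $\sK_1$ is irreducible, such a map is injective. This is impossible, as the inertia group at $-h_1$ acts trivially on $\sG^\vee$ and non-trivially on $\sK_1$.

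Hence Lemma~\ref{lem:RH} bounds the sum over $U(\FF_p)$ by $s2^s\sqrt p$. By~\eqref{eq:Weil}, the other $s$ points contribute at most $s2^s$.
\end{proof}

\subsection{Mean values of Riesz products}

\begin{lemma}\label{lem:mean}
Let $0<\eps\le1/4$ and $\max\{H,2J\}<p$. For every $\vc\in[-1,1]^H$ the product~\eqref{eq:R} satisfies
$$
\sum_{j=0}^{J-1}R_\vc(jH)\le4J+2^{H+1}\sqrt p.
$$
\end{lemma}

\begin{proof}
We have the Fourier expansion
$$
R_\vc(n)=1+\sum_{b\in\FF_p}\lambda_b\,\eep(bn),\qquad
\lambda_b=\frac1p\sum_{n\in\FF_p}\left(R_\vc(n)-1\right)\eep(-bn).
$$
When multiplied out, $R_\vc-1$ has one term for each non-empty subset of $\{1,\ldots,H\}$. By Lemma~\ref{lem:complete}, a subset of size $s$ contributes at most $4^{-s}s2^{s+1}p^{-1/2}\le p^{-1/2}$ to $|\lambda_b|$. Thus $|\lambda_b|\le2^Hp^{-1/2}$ for all $b$.

Each $j=0,\ldots,J-1$ has at least $J$ representations $j=u-v$ with $1\le u,v\le2J$. Since $R_\vc$ is positive, we obtain
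$$
J\sum_{j=0}^{J-1}R_\vc(jH)\le\sum_{u,v=1}^{2J}R_\vc\left((u-v)H\right)
=4J^2+\sum_{b\in\FF_p}\lambda_b\left|\sum_{u=1}^{2J}\eep(bHu)\right|^2.
$$
The numbers $Hu$ are distinct modulo $p$, so by orthogonality the squares on the right add up to $2Jp$. The right hand side is therefore at most $4J^2+2^{H+1}J\sqrt p$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{sec:proof}

Let $\cC$ be a set of $t=t_\xi(H,\eps)$ words approximating the blocks of $\xi$. Choose $\theta\in\CC$ with $|\theta|=1$ and $\theta\sfV_\xi(p;N)\ge0$. Applying $z\mapsto\operatorname{Re}(\theta z)$ to the values of $\xi$ and to the letters of all words, we may assume that $\xi$ and $\cC$ are real, and we only need to bound $\sfV_\xi(p;N)$ from above.

Put $J=\lfloor N/H\rfloor$, so that $2^{H+1}\sqrt p\le J<p/2$. For $j=0,\ldots,J-1$ choose a word $\vc_j\in\cC$ within $\eps$ of the block $\xi(jH+1),\ldots,\xi(jH+H)$. Let $\eta(1),\ldots,\eta(JH)$ be the concatenation of $\vc_0,\ldots,\vc_{J-1}$. By~\eqref{eq:Weil},
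\begin{equation}\label{eq:approx}
\sfV_\xi(p;N)\le W+2\eps N+2H,\qquad\text{where}\quad W=\sum_{n=1}^{JH}\eta(n)\cK_p(n).
\end{equation}

We have
\begin{equation}\label{eq:log}
\exp(u-u^2)\le1+u,\qquad u\ge-1/2,
\end{equation}
since $\log(1+u)-u+u^2$ vanishes at $0$ and has derivative $u(1+2u)/(1+u)$. We now use in turn~\eqref{eq:log}, the inequality of arithmetic and geometric means, the positivity of $R_\vc$, and Lemma~\ref{lem:mean}:
\begin{align*}
\exp\left(\eps W-4\eps^2N\right)
&\le\prod_{n=1}^{JH}\left(1+\eps\eta(n)\cK_p(n)\right)=\prod_{j=0}^{J-1}R_{\vc_j}(jH)\\
&\le\left(\frac1J\sum_{j=0}^{J-1}R_{\vc_j}(jH)\right)^J\\
&\le\left(\frac1J\sum_{\vc\in\cC}\sum_{j=0}^{J-1}R_\vc(jH)\right)^J\le(5t)^J.
\end{align*}
Taking logarithms, we get $W\le4\eps N+N\log(5t)/(\eps H)$, and~\eqref{eq:approx} concludes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $|f|\le1$. Fix $0<\eps\le1/4$. By~\eqref{eq:entropy} and~\eqref{eq:words} there is $H\ge2$, independent of $x$, such that $\xi(n)=f(T^nx)$ satisfies $\log\left(5t_\xi(H,\eps)\right)\le\eps^2H$. Once $p$ is so large that $\psi(p)\ge2^{H+2}H$, Theorem~\ref{thm:explicit} gives
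$$
|\sfV_\xi(p;N)|\le7\eps N+2H.
$$
Since $N\to\infty$ with $p$ and $\eps$ can be taken as small as we please, the sum is $o(N)$. \qed

\subsection{Proof of Theorem~\ref{thm:hor}}

Assume that $|\xi|\le1$ and fix $\eps>0$. By~\eqref{eq:entropy} and~\eqref{eq:words} we can fix $H$ such that $t=t_\xi(H,\eps)$ satisfies $4Ht\le\exp(\eps^2H)$. Let $M$ be large and put $y_m=z_m/\rho(M)$, so that
\begin{equation}\label{eq:norms}
\sum_{m=1}^M|y_m|=M\qquad\text{and}\qquad\sum_{m=1}^My_m^2\le A^2M.
\end{equation}
As in Section~\ref{sec:proof}, we may assume that $\xi$ and the set $\cC$ of at most $t$ approximating words are real, and it is enough to bound $\sum_{m\le M}\xi(m)y_m$ from above.

The numbers $y_m$ need not be bounded, so to keep positivity we replace~\eqref{eq:R} with
$$
Q_\vc(n)=\prod_{h=1}^H\left(1+\eps c_hy_{n+h}+\eps^2y_{n+h}^2\right).
$$
For all real $u$ we have $\exp(u-u^2)\le1+u+u^2$. This follows from~\eqref{eq:log} if $u\ge-1/2$, and otherwise the two sides are separated by $3/4$. Hence the $h$th factor of $Q_\vc(n)$ is at least $\exp\left(\eps c_hy_{n+h}-\eps^2y_{n+h}^2\right)$. Multiplying out and using the hypothesis, we find, uniformly over $\vc\in[-1,1]^H$, that
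$$
\frac1M\sum_{n=1}^MQ_\vc(n)\le(1+A^2\eps^2)^H+o(1)\le2\exp(A^2\eps^2H).
$$

Put $J=\lfloor M/H\rfloor-1\ge M/(2H)$. For $j=1,\ldots,J$ choose $\vc_j\in\cC$ as before, and let $\eta(m)$, $H<m\le(J+1)H$, be the concatenation of these words. Then the sum $W=\sum\eta(m)y_m$ over this range satisfies
\begin{align*}
\exp\left(\eps W-A^2\eps^2M\right)
&\le\prod_{j=1}^JQ_{\vc_j}(jH)\le\left(\frac1J\sum_{\vc\in\cC}\sum_{n=1}^MQ_\vc(n)\right)^J\\
&\le\left(4Ht\exp(A^2\eps^2H)\right)^J\le\exp\left((A^2+1)\eps^2M\right).
\end{align*}
Thus $W\le(2A^2+1)\eps M$. By~\eqref{eq:norms}, replacing $\eta$ with $\xi$ costs at most $\eps M$, and each of the fewer than $2H$ omitted terms is at most $A\sqrt M$. Therefore
$$
\sum_{m=1}^M\xi(m)y_m\le(2A^2+2)\eps M+2AH\sqrt M.
$$
It remains to multiply by $\rho(M)$ and to let first $M\to\infty$ and then $\eps\to0$. \qed

\end{document}
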